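\documentclass[12pt]{amsart}
\usepackage[margin=2cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Coloring neighborhoods in graphs with no induced forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a forest. We prove that every $T$-free graph with clique number
$\omega\ge2$ has an orientation in which each out-neighborhood is a union of
$\omega^{O(1)}$ sets of clique number at most $\omega/2$. This reduces the
existence of a quasi-polynomial $\chi$-binding function for $T$-free graphs to
an inequality between the chromatic number of a graph and that of its
out-neighborhoods. We do not prove that inequality. We also construct
$P_6$-free graphs in which every $\chi$-dense induced subgraph has chromatic
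number $O(\sqrt{\chi})$. Thus a route to polynomial bounds suggested by Nguyen
fails for every forest that contains an induced $P_6$.
\end{abstract}
\maketitle

\section{Introduction}
Graphs in this paper are finite and simple, and logarithms are binary. A graph
is \emph{$T$-free} if none of its induced subgraphs is isomorphic to $T$, and
$P_t$ denotes the $t$-vertex path. For a set $X$ of vertices of a graph $G$, we
write $\chi(X)$ and $\omega(X)$ for the chromatic number and the clique number
of $G[X]$. The sets $N(v)$ and $N[v]$ are the open and closed neighborhoods of
$v$. For an orientation $D$ of $G$, let $N^+(v)$ be the set of out-neighbors of
$v$, and put
\[
  \chi^+(D)=\max_{v\in V(G)}\chi(N^+(v)).
\]
A function $f$ is a \emph{$\chi$-binding function} for a class if
$\chi(G)\le f(\omega(G))$ for all its members. It is \emph{quasi-polynomial} if
$f(w)\le2^{(\log w)^{O(1)}}$ for large $w$.

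Gy\'arf\'as~\cite{Gyarfas1987} gave the $\chi$-binding function
$(t-1)^{\omega-1}$ for $P_t$-free graphs. Its base was lowered to $t-2$ by
Gravier, Ho\`ang, and Maffray~\cite{GHM} and to $t-3$ by Oum~\cite{Oum}. Zhou,
Huang, and Zhou~\cite{ZHZ} then obtained $\omega^{O(\log\omega)}$ for every
fixed $t$. Polynomial bounds were proved for $t=5$ by Nguyen~\cite{NguyenP5}
and for $t=7$ by Huang and Zhou~\cite{HZ}. For an arbitrary forest $T$,
the existence of any $\chi$-binding function is the Gy\'arf\'as--Sumner
conjecture~\cite{Gyarfas1975,Sumner}. A proof was recently announced, as a Lean
formalization, by Hodor, Illingworth, Micek, and Steiner~\cite{HIMS}; we do not
use it.

It is natural to ask next whether every forest admits a quasi-polynomial bound.
We fall short of this, and the paper contains no new $\chi$-binding function.
The proof in~\cite{ZHZ} partitions a $P_t$-free graph into polynomially many
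sets whose clique number is smaller by a constant factor. We show that the
local version of this step holds for every forest.

\begin{theorem}\label{thm:main}
For every forest $T$ there is a constant $C$ with the following property. For
every integer $w\ge2$, every $T$-free graph $G$ with $\omega(G)\le w$ has an
orientation in which each out-neighborhood is a union of at most $w^C$ sets of
clique number at most $w/2$.
\end{theorem}

This is a chromatic analogue of the theorem that $T$-free graphs with no
$K_{s,s}$ subgraph have orientations of bounded out-degree. See Kierstead and
Penrice~\cite{KP} for that theorem, and Scott, Seymour, and Spirkl~\cite{SSS1}
for a bound polynomial in $s$. Theorem~\ref{thm:main} excludes no biclique, and
its out-neighborhoods may be arbitrarily large.

\begin{corollary}\label{cor:reduction}
Let $T$ and $C$ be as in Theorem~\ref{thm:main}, and let $g\ge1$ be a
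nondecreasing function. Suppose that
\begin{equation}\label{eq:local}
  \chi(G)\le g(\omega(G))\,\chi^+(D)
\end{equation}
for every $T$-free graph $G$ with an edge and every orientation $D$ of $G$.
Then every $T$-free graph $G$ with $\omega(G)\le w$ satisfies
$\chi(G)\le(w^Cg(w))^{\log w}$. In particular, $T$-free graphs have a
quasi-polynomial $\chi$-binding function if and only if \eqref{eq:local} holds
for some quasi-polynomial $g$.
\end{corollary}

Without Theorem~\ref{thm:main}, one only has $\omega(N^+(v))\le w-1$, and
induction from \eqref{eq:local} gives the exponential bound $g(w)^{w-1}$.

Our second result concerns a different route to small $\chi$-binding functions.
Following Nguyen~\cite{NguyenP5}, a nonempty graph $F$ is
\emph{$(\varepsilon,\chi)$-dense} if
$\chi(F\setminus N[v])<\varepsilon\chi(F)$ for every vertex $v$ of $F$. He
proved that for every $\varepsilon>0$ there is $\delta>0$ such that every
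$P_5$-free graph $G$ contains either an $(\varepsilon,\chi)$-dense induced
subgraph of chromatic number at least $\delta\chi(G)$, or two anticomplete sets
of chromatic number at least $\delta\chi(G)$. He observed that if the first
outcome always held for $T$-free graphs, with $\delta$ polynomial in
$\varepsilon$, then these graphs would be polynomially $\chi$-bounded. He left
open whether the first outcome always holds, even for $T=P_5$. We show that it
does not for $T=P_6$, whatever the dependence of $\delta$ on $\varepsilon$.

\begin{theorem}\label{thm:dense}
For every integer $m\ge1$ there is a $P_6$-free graph $G$ with
$\omega(G)\le2m$ and $\chi(G)\ge m^2/2$ such that, for every
$\varepsilon\in(0,1)$, every $(\varepsilon,\chi)$-dense induced subgraph of $G$
has chromatic number at most $2m/(1-\varepsilon)$.
\end{theorem}

These graphs are $T$-free for every $T$ that contains an induced $P_6$. We do
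not settle the case $T=P_5$.

\medskip
\noindent\textbf{Method.}
Call a set \emph{light} if its clique number is at most $w/2$, and call it
large if it is not covered by few light sets. The common neighborhood of a
clique with more than $w/2$ vertices is light. This observation underlies the
quasi-polynomial arguments in~\cite{SSS4,NguyenPairs}, and for us it replaces
the exclusion of $K_{s,s}$.

We then follow the pattern of~\cite{SSS1}. A vertex is rich of depth $k$ if a
large set of its neighbors are rich of depth $k-1$ outside its own
neighborhood. The key step shows that a rich vertex stays rich when the
neighborhood of another vertex $x$ is deleted, unless $x$ lies in one of few
light sets. Given this, a vertex that is rich of large depth yields an induced
copy of $T$, and comparing depths along each edge yields the orientation.

The difficulty in the key step is that a large set need not contain a large
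subset of bounded size. We therefore cannot take the union of the exceptional
sets of all the relevant neighbors. We select polynomially many of these
neighbors using bounded VC-dimension, by the minimax and $\varepsilon$-net
argument of Alon and Kleitman~\cite{AK}; see also Matou\v sek~\cite{Matousek}.

\section{A covering lemma}\label{sec:cover}
Every forest is an induced subgraph of a tree, so we may assume that $T$ is a
tree with $n\ge2$ vertices. In Sections~\ref{sec:cover}--\ref{sec:main} we fix
$w\ge2$ and a $T$-free graph $G$ with vertex set $V$ and $\omega(G)\le w$. A
number is \emph{polynomial} if it is at most $w^c$ for some $c$ depending only
on $T$.

A clique $K$ is \emph{heavy} if $|K|>w/2$, and we write $\Gamma(K)$ for the set
of vertices adjacent to every vertex of $K$. A set is light exactly when it
contains no heavy clique, and $\Gamma(K)$ is light whenever $K$ is heavy. Let
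$\mu(X)$ be the least number of light sets that cover $X$. Single vertices are
light, and $\mu$ is monotone and subadditive.

A family of sets \emph{shatters} a set $Z$ if every subset of $Z$ is the
intersection of $Z$ with a member of the family. The \emph{VC-dimension} of the
family is the largest size of a shattered set. We use two standard results.
\begin{itemize}
\item A family of VC-dimension at most $d$ has at most $(|Z|+1)^d$ distinct
intersections with any set $Z$ (Sauer~\cite{Sauer}).
\item There is an absolute integer $c_0\ge1$ with the following property. If a
family of subsets of a finite probability space has VC-dimension at most
$d\ge1$, and all its members have measure at least $1/2$, then some set of at
most $c_0d$ points meets every member (Haussler and Welzl~\cite{HW}).
\end{itemize}

\begin{lemma}\label{lem:vc}
There is a polynomial integer $d$ such that, for every $Z\subseteq V$, there
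are at most $(|Z|+1)^d$ distinct sets $N(x)\cap Z$ with $x\in V$.
\end{lemma}
\begin{proof}
Let $R=(w+1)^n$. By the Erd\H os--Szekeres bound, any $R$ vertices of $G$
include a stable set of size $n$. Let $d=2(nR^n+R)$. It suffices to show that
the neighborhoods shatter no set of size $d$. Suppose that they shatter such a
set $Z$.

Let $(A,B)$ be the bipartition of $T$. For each $J\subseteq\{1,\ldots,R\}$ with
$|J|=|B|$, choose a stable set $Z_J\subseteq Z$ of size $|A|$, so that these
sets are pairwise disjoint. This can be done greedily, since their union $Z'$
has at most $nR^n$ vertices. Every subset of $Z'$ equals $N(y)\cap Z'$ for at
least $2^{|Z\setminus Z'|}>|Z'|+R$ vertices $y$. Hence we can choose distinct
vertices $y_1,\ldots,y_R\notin Z'$ with any prescribed neighborhoods in $Z'$.
Choose them so that, for every $J$, the edges between $Z_J$ and
$\{y_j:j\in J\}$ form a copy of $T$ with sides $A$ and $B$. The set
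$\{y_j:j\in J\}$ is stable for some $J$, and that copy is induced, a
contradiction.
\end{proof}

Here is the covering lemma. The number $d$ is the one from Lemma~\ref{lem:vc}.

\begin{lemma}\label{lem:cover}
Let $M\ge1$ be an integer and let $q=4c_0(dMw)^2$. Let $\mathcal S$ be a
nonempty family of subsets of $V$, each of which is a union of between $1$ and
$M$ sets $\Gamma(K)$ with $K$ a heavy clique. Let $B\subseteq V$. If every set
of at most $q$ vertices of $B$ is contained in a member of $\mathcal S$, then
$B$ is covered by at most $q$ members of $\mathcal S$.
\end{lemma}
\begin{proof}
We may assume that $B\ne\varnothing$. Put $e=dMw$. Each member of $\mathcal S$
is a union of $M$ intersections of $w$ neighborhoods, with repetitions allowed.
By Lemma~\ref{lem:vc}, the family $\mathcal S$ therefore has at most $(z+1)^e$
distinct intersections with any set of $z$ vertices.

Now fix $z$ members of $\mathcal S$. Which of them contain a vertex $x$ is
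determined by the neighbors of $x$ in a fixed set of at most $zMw$ vertices. So
there are at most $(zMw+1)^d\le(z+1)^e$ possibilities.

Since $\log(z+1)\le2\sqrt z$, the inequality $2^z\le(z+1)^e$ implies
$z\le4e^2$. Thus both families
\[
  \{B\setminus S:S\in\mathcal S\}
  \qquad\text{and}\qquad
  \bigl\{\{S\in\mathcal S:x\in S\}:x\in B\bigr\}
\]
have VC-dimension at most $4e^2$.

For every probability measure on $B$, some $S\in\mathcal S$ has measure more
than $1/2$. Otherwise the Haussler--Welzl theorem, applied to the first family,
would give at most $q$ vertices of $B$ that lie in no common member of
$\mathcal S$. By the minimax theorem, there is then a probability measure on
$\mathcal S$ such that each $x\in B$ lies in a random member with probability
at least $1/2$. Applying the Haussler--Welzl theorem to the second family gives
at most $q$ members that cover $B$.
\end{proof}

\section{The deletion lemma}\label{sec:delete}
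Let $y\in V$, let $X\subseteq V$, and let $m\ge1$. We do not require $y\in X$.
Every vertex is \emph{$(0,m)$-rich in $X$}. For $k\ge1$, the vertex $y$ is
\emph{$(k,m)$-rich in $X$} if
\[
  \mu\bigl(\{a\in N(y)\cap X:
     a\text{ is $(k-1,m)$-rich in }X\setminus N[y]\}\bigr)>m.
\]
By induction on $k$, this property is preserved when $k$ or $m$ is decreased.

\begin{lemma}\label{lem:delete}
There are polynomial integers $1=\lambda_0\le\lambda_1\le\cdots\le\lambda_n$
with the following property. Let $0\le k\le n$ and $m\ge1$, and let $y$ be
$(k,\lambda_km)$-rich in $X$. Then there is a set $E$, which is a union of at
most $\lambda_k$ sets $\Gamma(K)$ with $K$ a heavy clique, such that $y$ is
$(k,m)$-rich in $X\setminus N[x]$ for every $x\in V\setminus E$.
\end{lemma}
\begin{proof}
We use induction on $k$. For $k=0$, take $E=\varnothing$. For $k\ge1$, put
\[
  M=1+w\lambda_{k-1},\qquad q=4c_0(dMw)^2,\qquad \lambda_k=3qM.
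\]
These numbers are polynomial because $k\le n$.

Let $A$ be the set of vertices in $N(y)\cap X$ that are
$(k-1,\lambda_km)$-rich in $X\setminus N[y]$. Then $\mu(A)>\lambda_km$. For
each $a\in A$, the induction hypothesis gives a union $E_a$ of at most
$\lambda_{k-1}$ sets $\Gamma(K)$ such that $a$ is $(k-1,m)$-rich in
$X\setminus(N[y]\cup N[x])$ whenever $x\notin E_a$. For $x\in V$, let
\[
  A_x=\{a\in A\setminus N[x]:x\notin E_a\}.
\]
If $\mu(A_x)>m$, then $y$ is $(k,m)$-rich in $X\setminus N[x]$. It therefore
suffices to cover the set
\[
  B=\{x\in V:\mu(A_x)\le m\}
\]
by at most $\lambda_k$ sets $\Gamma(K)$ with $K$ heavy.

For each heavy clique $K\subseteq A$, put
\[
  S_K=\Gamma(K)\cup\bigcup_{a\in K}E_a.
\]
This is a union of at most $M$ sets of the required form. Let $Y\subseteq B$
with $|Y|\le q$. Then
\[
  \mu\Bigl(A\setminus\bigcup_{x\in Y}(A_x\cup\{x\})\Bigr)
  >\lambda_km-q(m+1)\ge1,
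\]
so the set on the left contains a heavy clique $K$. Let $x\in Y$. For each
$a\in K$ we have $a\ne x$ and $a\notin A_x$, so either $a$ is adjacent to $x$
or $x\in E_a$. If the first alternative holds for all $a\in K$, then
$x\in\Gamma(K)$. In either case $x\in S_K$. Thus $Y\subseteq S_K$.

By Lemma~\ref{lem:cover}, at most $q$ of the sets $S_K$ cover $B$. Their union
is a union of at most $qM\le\lambda_k$ sets $\Gamma(K)$, and we take it as $E$.
\end{proof}

Write $\lambda=\lambda_n$. The set $E$ in Lemma~\ref{lem:delete} satisfies
$\mu(E)\le\lambda$, and the lemma applies whenever $y$ is $(k,\lambda m)$-rich
in $X$.

\section{Proof of the main theorem}\label{sec:main}
We first show that richness of large depth is impossible.

\begin{lemma}\label{lem:embed}
No vertex is $(n,n\lambda^n)$-rich in $V$.
\end{lemma}
\begin{proof}
Suppose that $x_1$ is such a vertex. List the vertices of $T$ as
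$u_1,\ldots,u_n$ so that each $u_i$ with $i\ge2$ has exactly one earlier
neighbor. We choose $x_2,\ldots,x_n$ in turn. After $x_i$ is chosen, we require
the following, where $k=n+1-i$.
\begin{itemize}
\item The map $u_j\mapsto x_j$ is an isomorphism from $T[\{u_1,\ldots,u_i\}]$
to $G[\{x_1,\ldots,x_i\}]$.
\item For each $j\le i$, the vertex $x_j$ is $(k,n\lambda^k)$-rich in
\[
  X_j=V\setminus\bigcup_{l\le i,\ l\ne j}N[x_l].
\]
\end{itemize}
Both conditions hold for $i=1$. Suppose that they hold for some $i<n$, and put
$m=n\lambda^{k-1}$. For each $j\le i$, Lemma~\ref{lem:delete} gives a set $E_j$
with $\mu(E_j)\le\lambda$ such that $x_j$ is $(k,m)$-rich in
$X_j\setminus N[x]$ for all $x\notin E_j$.

Let $u_p$ be the earlier neighbor of $u_{i+1}$. Let $A$ be the set of vertices
in $N(x_p)\cap X_p$ that are $(k-1,\lambda m)$-rich in $X_p\setminus N[x_p]$.
Since
\[
  \mu(A)>\lambda m\ge n\lambda\ge\mu(E_1\cup\cdots\cup E_i),
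\]
we can choose $x_{i+1}\in A\setminus(E_1\cup\cdots\cup E_i)$. This vertex is
different from $x_1,\ldots,x_i$, and $x_p$ is its only neighbor among them. It
is $(k-1,m)$-rich in $X_p\setminus N[x_p]=V\setminus\bigcup_{l\le i}N[x_l]$.
Each $x_j$ with $j\le i$ is $(k,m)$-rich, and hence $(k-1,m)$-rich, in
$X_j\setminus N[x_{i+1}]$. So both conditions hold for $i+1$.

For $i=n$ we obtain an induced copy of $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $0\le k\le n$, let $M_k=n\lambda^{2n-k}$. Define the \emph{rank} $r(y)$ of
a vertex $y$ as the largest $k\le n$ such that $y$ is $(k,M_k)$-rich in $V$. By
Lemma~\ref{lem:embed}, every rank is at most $n-1$. Since
$M_k=\lambda M_{k+1}$, Lemma~\ref{lem:delete} gives, for each vertex $y$ of
rank $k$, a set $E(y)$ with $\mu(E(y))\le\lambda$ such that
\begin{equation}\label{eq:survive}
  y\text{ is $(k,M_{k+1})$-rich in }V\setminus N[x]
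  \qquad\text{for every }x\notin E(y).
\end{equation}

For each edge, name its ends $x$ and $y$ so that $r(x)\le r(y)$. Orient the
edge from $y$ to $x$ if $x\in E(y)$, and from $x$ to $y$ otherwise.

Fix a vertex $x$. Each of its out-neighbors lies in $E(x)$ or in one of the
sets
\[
  Y_k=\{y\in N(x):r(y)=k\text{ and }x\notin E(y)\}
  \qquad(r(x)\le k\le n-1).
\]
If $\mu(Y_k)>M_{k+1}$, then \eqref{eq:survive} shows that $x$ is
$(k+1,M_{k+1})$-rich in $V$. This is impossible because $r(x)\le k$. Hence
\[
  \mu(N^+(x))\le\lambda+nM_1,
\]
and the right-hand side is polynomial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reduction}]
We use induction on $w$. The bound is clear for edgeless graphs, so assume that
$G$ has an edge and hence $w\ge2$. Put $u=\lfloor w/2\rfloor$, and let $D$ be
the orientation from Theorem~\ref{thm:main}. By the induction hypothesis,
\[
  \chi^+(D)\le w^C(u^Cg(u))^{\log u}\le w^C(w^Cg(w))^{\log w-1}.
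\]
Now \eqref{eq:local} gives the stated bound, which is quasi-polynomial when $g$
is. Conversely, since $\chi^+(D)\ge1$ whenever $G$ has an edge, every
$\chi$-binding function may be used as $g$.
\end{proof}

\section{A construction with no large dense subgraph}\label{sec:example}
Fix $m\ge1$. We call the elements of $\{1,\ldots,m\}^2$ \emph{cells}, and we
call the $m$ rows and $m$ columns \emph{lines}. Define a graph $Q$ whose
vertices are the cells and the lines. Two cells are adjacent if they lie in
different rows and in different columns. A line is adjacent to the cells it
contains, and no two lines are adjacent. Two facts follow at once from the
definition.
\begin{enumerate}
\item[(a)] If $a,b$ are distinct cells of a line $\ell$, then every cell
adjacent to neither $a$ nor $b$ belongs to $\ell$.
\item[(b)] If $(i,j)$ and $(i',j')$ are adjacent cells, then the only other
cells adjacent to neither of them are $(i,j')$ and $(i',j)$.
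\end{enumerate}

\begin{lemma}\label{lem:p6}
The graph $Q$ is $P_6$-free.
\end{lemma}
\begin{proof}
Suppose that $x_1x_2\cdots x_6$ is an induced path. We are free to permute
rows, to permute columns, to transpose, and to reverse the path. If an internal
vertex $x_i$ is a line, then by (a) every $x_j$ with $|i-j|\ge3$ is a line too.
Since $x_5$ and $x_6$ cannot both be lines, $x_2$ is a cell. Similarly $x_5$ is
a cell.

Suppose that $x_3$ is a line. Then $x_6$ is a line, and we may assume that
$x_3$ is row~$1$, $x_2=(1,1)$, and $x_4=(1,2)$. The cell $x_5$ is adjacent to
$x_4$ but not to $x_2$, so we may assume that $x_5=(2,1)$. Then $x_6$ is
row~$2$. One line through $x_2$ is $x_3$ and the other contains $x_5$, so $x_1$
is a cell. Applying (b) to $x_4$ and $x_5$ gives $x_1=(2,2)$. This cell is
adjacent to $x_6$, a contradiction. Thus $x_3$ is a cell, and similarly so is
$x_4$.

We may now assume that $x_2=(1,1)$ and $x_3=(2,2)$, and, by (b), that
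$x_5=(1,2)$. The cell $x_4$ is adjacent to $x_3$ and $x_5$ but not to $x_2$, so
we may assume that $x_4=(3,1)$. Each line through $x_2$ contains $x_4$ or
$x_5$. Hence $x_1$ is a cell, and $x_1=(3,2)$ by (b). Each line through $x_5$
contains $x_2$ or $x_3$. Hence $x_6$ is a cell, and $x_6=(2,1)$ by (b). But
then $x_1$ and $x_6$ are adjacent, a contradiction.
\end{proof}

\begin{lemma}\label{lem:rainbow}
In every proper coloring of the cells, some line contains cells of at least
$m/2$ colors.
\end{lemma}
\begin{proof}
By (a), each color class lies in a single line. A class with $s$ cells
therefore meets at least $s$ lines. So there are at least $m^2$ pairs
consisting of a line and a color that appears on it, while there are only $2m$
lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $G_0$ be a single vertex. For $j\ge1$, obtain $G_j$ from $Q$ by replacing
each line $\ell$ with a copy $H_\ell$ of $G_{j-1}$. Every vertex of $H_\ell$ is
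adjacent to the cells of $\ell$ and to no other vertex outside $H_\ell$. We
show that $G=G_m$ has the required properties.

For every set $U$ of between two and five vertices of $P_6$, some vertex
outside $U$ has both a neighbor and a non-neighbor in $U$. So an induced $P_6$
in $G_j$ either lies in one copy $H_\ell$ or meets each copy at most once. By
Lemma~\ref{lem:p6} and induction, every $G_j$ is $P_6$-free.

A clique of cells has at most $m$ vertices. Any other clique of $G_j$ lies in
one copy $H_\ell$ together with at most one cell. Hence $\omega(G_j)\le m+j$.
In a proper coloring of $G_j$, the colors on a line $\ell$ do not appear on
$H_\ell$. Lemma~\ref{lem:rainbow} therefore gives
$\chi(G_j)\ge\chi(G_{j-1})+m/2$. Thus $\omega(G)\le2m$ and $\chi(G)\ge m^2/2$.

For $X\subseteq V(G_j)$, put $\beta(X)=\max_{v\in X}\chi(X\setminus N[v])$,
with $\beta(\varnothing)=0$. This function is monotone in $X$. We claim that
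\begin{equation}\label{eq:beta}
  \chi(X)\le m+j+\beta(X).
\end{equation}
This is clear for $j=0$. For $j\ge1$, let $X_0$ be the set of cells in $X$, and
let $X_\ell=X\cap V(H_\ell)$. There are no edges between different copies, so
\[
  \chi(X)\le\chi(X_0)+\max_\ell\chi(X_\ell).
\]
If $X_0$ is stable, then \eqref{eq:beta} follows from the induction hypothesis
applied to each $X_\ell$. Otherwise $X_0$ contains adjacent cells $a$ and $b$.
No line contains both, so each $X_\ell$ is disjoint from $N[a]$ or from $N[b]$.
It follows that $\chi(X_\ell)\le\beta(X)$. Coloring $X_0$ by rows gives
$\chi(X_0)\le m$, and \eqref{eq:beta} follows again.

Finally, if $G[X]$ is $(\varepsilon,\chi)$-dense, then
$\beta(X)<\varepsilon\chi(X)$. By \eqref{eq:beta} with $j=m$, we have
$(1-\varepsilon)\chi(X)\le2m$.
\end{proof}

\section*{Statement of AI use}
The proofs and the text of this paper were produced by an AI model.

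\begin{thebibliography}{99}
\bibitem{AK} N.~Alon and D.~J. Kleitman, \emph{Piercing convex sets and the
Hadwiger--Debrunner $(p,q)$-problem}, Adv. Math. \textbf{96} (1992), 103--112.

\bibitem{GHM} S.~Gravier, C.~T. Ho\`ang, and F.~Maffray, \emph{Coloring the
hypergraph of maximal cliques of a graph with no long path}, Discrete Math.
\textbf{272} (2003), 285--290.

\bibitem{Gyarfas1975} A.~Gy\'arf\'as, \emph{On Ramsey covering-numbers},
Infinite and Finite Sets, Vol.~II, North-Holland, 1975, 801--816.

\bibitem{Gyarfas1987} A.~Gy\'arf\'as, \emph{Problems from the world surrounding
perfect graphs}, Zastos. Mat. \textbf{19} (1987), 413--441.

\bibitem{HW} D.~Haussler and E.~Welzl, \emph{$\varepsilon$-nets and simplex
range queries}, Discrete Comput. Geom. \textbf{2} (1987), 127--151.

\bibitem{HIMS} J.~Hodor, F.~Illingworth, P.~Micek, and R.~Steiner, \emph{A
proof of the Gy\'arf\'as--Sumner conjecture}, Lean formalization, 2026,
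\url{github.com/RaphaelSteiner21/gyarfas-sumner}.

\bibitem{HZ} S.~Huang and Y.~Zhou, \emph{Polynomial $\chi$-boundedness of
$P_7$-free graphs}, arXiv:2612.34094.

\bibitem{KP} H.~A. Kierstead and S.~G. Penrice, \emph{Radius two trees specify
$\chi$-bounded classes}, J. Graph Theory \textbf{18} (1994), 119--129.

\bibitem{Matousek} J.~Matou\v sek, \emph{Bounded VC-dimension implies a
fractional Helly theorem}, Discrete Comput. Geom. \textbf{31} (2004), 251--255.

\bibitem{NguyenPairs} T.~H. Nguyen, \emph{On polynomially high-chromatic pure
pairs}, arXiv:2504.21127.

\bibitem{NguyenP5} T.~H. Nguyen, \emph{Polynomial $\chi$-boundedness for
excluding $P_5$}, arXiv:2512.24907.

\bibitem{Oum} S.~Oum, \emph{Coloring graphs with no long induced path},
arXiv:2609.08847.

\bibitem{Sauer} N.~Sauer, \emph{On the density of families of sets}, J. Combin.
Theory Ser.~A \textbf{13} (1972), 145--147.

\bibitem{SSS1} A.~Scott, P.~Seymour, and S.~Spirkl, \emph{Polynomial bounds for
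chromatic number. I. Excluding a biclique and an induced tree},
arXiv:2104.07927.

\bibitem{SSS4} A.~Scott, P.~Seymour, and S.~Spirkl, \emph{Polynomial bounds for
chromatic number. IV. A near-polynomial bound for excluding the five-vertex
path}, Combinatorica \textbf{43} (2023), 845--852.

\bibitem{Sumner} D.~P. Sumner, \emph{Subtrees of a graph and the chromatic
number}, The Theory and Applications of Graphs, Wiley, 1981, 557--576.

\bibitem{ZHZ} Y.~Zhou, S.~Huang, and Y.~Zhou, \emph{A quasi-polynomial
chromatic bound for graphs with no long induced path}, arXiv:2612.30631.
\end{thebibliography}
\end{document}
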